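\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{LMpred}{Prediction (Lin-Motrunich)}
\newtheorem{RHP}{Riemann-Hilbert Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ic}{\mathrm i}
\renewcommand{\O}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Out-of-time-ordered correlator of the critical Ising chain]{Long-time asymptotics of the out-of-time-ordered correlator of the critical transverse Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

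\begin{abstract}
Lin and Motrunich found numerically that the out-of-time-ordered correlator of the order parameter in the critical transverse Ising chain decays like $t^{-1/4}$. We prove this law at infinite temperature by means of a $4\times4$ Riemann-Hilbert problem. At every finite inverse temperature $\beta$ we show that the exponent is $\frac14+\pi^{-2}\arcsin^2(\tanh\beta)$, and we find the oscillating factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

We take up a question raised by the work of Lin and Motrunich \cite{LM} on the 1D transverse Ising model at its critical field,
\[
\mathcal H=-\frac12\sum_{l\in\Z}\left(\sigma^x_l\sigma^x_{l+1}+\sigma^z_l\right).
\]
Put $\sigma^x_l(t)=e^{\ic\mathcal Ht}\sigma_l^xe^{-\ic\mathcal Ht}$. The out-of-time-ordered correlator of the order parameter at inverse temperature $\beta$ is
\begin{equation}\label{F}
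F_\ell(t)=\frac{\tr\left(e^{-\beta\mathcal H}\,\sigma^x_\ell(t)\,\sigma^x_0\,\sigma^x_\ell(t)\,\sigma^x_0\right)}{\tr\left(e^{-\beta\mathcal H}\right)},
\end{equation}
understood as a limit over finite open chains. Such correlators go back to Larkin-Ovchinnikov \cite{LO} and are a standard measure of operator spreading and quantum chaos \cite{MSS}, because $2-2\re F_\ell(t)$ is the thermal mean of $|[\sigma_\ell^x(t),\sigma_0^x]|^2$.

We shall express \eqref{F} through a Fredholm determinant. Let $S^1$ be the unit circle, and let $\cS$ act on $L^2(S^1)$ by $\cS w^j=w^j$ for $j\ge0$ and $\cS w^j=-w^j$ for $j<0$. For $L\in\Z$, set
\[
\varepsilon(w)=w+w^{-1},\quad \varphi=\ic\varepsilon,\quad E=w^Le^{t\varphi},\quad m=\tanh(\beta\varepsilon/2),\quad n=(1-m)/2 .
\]
Regarding functions as multiplication operators, we show in Section~\ref{s:der} that
\begin{equation}\label{tau}
F_\ell(t)^2=\tau_{2\ell}(t),\qquad \tau_L(t):=\det\big(1+n(\mathcal U-1)\big),\quad \mathcal U:=(E\cS E^{-1}\cS)^2 .
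\end{equation}
This determinant is governed by the following problem, in which $4\times4$ matrices are written in $2\times2$ blocks.

\begin{RHP}\label{rhp:Y}
Find a $4\times4$ matrix function $Y(w)$ such that
\begin{enumerate}
\item $Y$ is analytic in $\overline\C\setminus S^1$ and $Y(\infty)=I$;
\item $Y$ has continuous traces $Y_+$ from inside and $Y_-$ from outside $S^1$, and $Y_+=Y_-G$, where
\[
G=\begin{pmatrix}N&(N+I)E^{-1}\\(N-I)E&N\end{pmatrix},\qquad N=\begin{pmatrix}m&m+1\\m-1&m\end{pmatrix}.
\]
\end{enumerate}
\end{RHP}

With $Q=\diag(0,I)$, and with primes denoting $w$-derivatives, the link between the two is
\begin{equation}\label{dt}
\partial_t\ln\tau_L(t)=-(\res_0+\res_\infty)\,\varphi\tr\big(Y^{-1}Y'Q\big).
\end{equation}

The analogue of \eqref{F} for $\sigma^z$ can be computed by Wick's theorem. The order parameter is nonlocal in the fermions, and Lin and Motrunich treated it by evaluating large Pfaffians numerically. Their data led to the following law.

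\begin{LMpred}
For fixed $\ell$, the envelope of $|F_\ell(t)|$ decays like $t^{-1/4}$ as $t\to\infty$.
\end{LMpred}

They stressed that conformal field theory does not capture this slow decay. A numerical study of the XY chain followed in \cite{BZ}. We know of no proof of the prediction, and of no formula for the exponent as a function of temperature.

Much more is known about two-point functions. Deift-Zhou \cite{DZ} found the exponential decay rate of the autocorrelation function of the same chain; for the XX chain and the Bose gas, see \cite{IIKS,GKM}. Recently, Hout-Miyahara-Newland-Yattselev \cite{HMNY} obtained the power of $t$ that multiplies the Deift-Zhou exponential. Their idea is to carry the second term of the parabolic cylinder expansion through the small norm problem and to isolate the non-oscillating $t^{-1}$ term of the logarithmic derivative. This is the closest earlier work, and we use the same idea. Indeed, if $L=0$ and the matrix $N$ is replaced by the scalar $m$, then $G$ is the oscillatory jump matrix of \cite{HMNY} times a constant matrix.

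The case $\beta=0$ is also close to known results. There RHP~\ref{rhp:Y} splits into two $2\times2$ problems, which belong to the determinant $\det(1-\gamma K)$ of the discrete Bessel kernel at $\gamma=2$. Such determinants are related to the hard-edge Bessel kernel \cite{MNS}, whose asymptotics for $\gamma<1$ are given in \cite{BIP,Ch}. We do not use those results, and for $\beta>0$ this splitting is lost.

We prove the following.

\begin{theorem}\label{thm}
Let $0\le\beta<\infty$, $\ell\in\Z$, and $\kappa=\frac1\pi\arcsin(\tanh\beta)$. There is a constant $A_\ell(\beta)\ne0$, whose square does not depend on $\ell$, such that
\[
F_\ell(t)=A_\ell(\beta)\,t^{-\frac14-\kappa^2}\left[\cos\Big(2t+\frac{\ic\beta}2\Big)+\O\big(t^{-\eta}\big)\right]\quad\text{as}\quad t\to\infty .
\]
Here $\eta=1/2$ if $\beta=0$, and $\eta$ is any number in $(0,\min\{\kappa,1-2\kappa\})$ if $\beta>0$.
\end{theorem}

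Thus the $t^{-1/4}$ law holds at infinite temperature, and at no finite positive temperature. For $\beta>0$ the cosine has no real zeros, so $|F_\ell(t)|\asymp t^{-1/4-\kappa^2}$. The exponent increases from $1/4$ to $1/2$ as $\beta$ grows. We do not evaluate $A_\ell(\beta)$, and we do not treat $\beta=\infty$.

Since $\det N=1$, there is no exponential decay. Two new difficulties appear instead. First, the global parametrix is not explicit and has nonzero partial indices. We therefore solve a problem with a different normalization at infinity and return to RHP~\ref{rhp:Y} by a Schlesinger transformation \cite{JM}, in the spirit of the treatment of degenerate Fisher-Hartwig symbols in \cite{DIK}. Second, the parabolic cylinder parameter is real, so for small $\beta>0$ many terms of the Neumann series exceed $t^{-1}$. We show that together they form a total derivative, by a computation with the Malgrange form, see \cite{Be}.

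\section{Derivation of RHP~\ref{rhp:Y}}\label{s:der}

\begin{lemma}\label{l:det}
The function $\tau_L$ is entire and $\tau_L(0)=1$. The limit defining $F_\ell$ exists, is entire, and satisfies \eqref{tau}.
\end{lemma}

\begin{proof}
On the sites $|l|\le K$, put $\gamma_{2l-1}=(\prod_{k<l}\sigma^z_k)\sigma_l^x$ and $\gamma_{2l}=(\prod_{k<l}\sigma^z_k)\sigma_l^y$. Then $\mathcal H=\frac\ic2\sum\gamma_j\gamma_{j+1}$ and $[\mathcal H,\gamma_j]=\ic(\gamma_{j-1}-\gamma_{j+1})$, with absent generators read as zero. Also, $\sigma^x_l$ commutes with $\gamma_j$ for $j<2l$ and anticommutes with it for $j\geq 2l$. Identify $\gamma_j$ with $(\ic w)^j$. Then $[\mathcal H,\cdot]$ becomes a finite section $\varepsilon_K$ of $\varepsilon$, and conjugation by $\sigma_l^x$ becomes $-\cS^{(2l)}$, where $\cS^{(L)}=w^L\cS w^{-L}$.

Each $\sigma_l^x$ is a scalar multiple of a product of $\gamma_j$'s. The product of four spins in \eqref{F} is a group commutator, so these scalars cancel. Hence the operators under both traces lie in the complex spin group. If an element $g$ of this group acts on the span of the $\gamma_j$ by $O_g$, then $(\tr g)^2=\det(1+O_g)$. Indeed, both sides are class functions, and both equal $\prod4\cos^2\theta_l$ at $g=\prod e^{\theta_l\gamma_{2l-1}\gamma_{2l}}$. This proves \eqref{tau} for the finite chain, with $\varepsilon_K$ in place of $\varepsilon$.

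The operators $\varepsilon_K$ are uniformly bounded and tend to $\varepsilon$ strongly. Moreover,
\[
e^{\ic t\varepsilon_K}\cS^{(L)}e^{-\ic t\varepsilon_K}-\cS=\cS^{(L)}-\cS+\ic\int_0^te^{\ic s\varepsilon_K}[\varepsilon_K,\cS^{(L)}]e^{-\ic s\varepsilon_K}ds,
\]
where $\cS^{(L)}-\cS$ and the commutator have finite rank and do not depend on $K$ for large $K$. So $\mathcal U-1$ converges in trace norm, and the determinants converge to $\tau_L$ locally uniformly in $t\in\C$. The finite-chain correlators equal $1$ at $t=0$. They therefore converge near $0$, and everywhere by Vitali's theorem. Finally, $\mathcal U=1$ at $t=0$.
\end{proof}

\begin{lemma}\label{l:id}
Suppose that $\tau_L(t)\neq0$ and that $Y$ solves RHP~\ref{rhp:Y}. Then \eqref{dt} holds, and $\tau_{L+1}(t)/\tau_L(t)$ is the determinant of the lower right block of $Y(0)$.
\end{lemma}

\begin{proof}
Since $\det G=1$, we have $\det Y=1$. In this proof the four coordinates are labelled $1,3,2,4$, in this order. Put $E_1=E_3=1$, $E_2=E_4=E$, and $\cS_k=E_k\cS E_k^{-1}$, so that $\mathcal U=\cS_4\cS_3\cS_2\cS_1$. Let $\mathcal A=1-n+n\,\mathcal U$. For $j\in\{2,4\}$ and a Laurent polynomial $g$, the system
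\begin{equation}\label{sys}
f_k=\cS_kf_{k-1}+\delta_{jk}Eg\quad(1\le k\le4),\qquad (1-n)f_0+nf_4=0
\end{equation}
has a unique solution, and $f_0=-\mathcal A^{-1}n\,\cS_4\cdots\cS_{j+1}Eg$.

Let a row $y$ satisfy $y_+=y_-G$, and let $y-\frac g2e_j$ be analytic off $S^1$ and vanish at infinity. For $x_k=E_ky_k$ the jump relation reads $x_{k+}=\sum_i(m+\operatorname{sgn}(k-i))x_{i-}$. It follows that the definitions
\[
f_{k-1}=x_{k+}-x_{k-},\qquad f_k=x_{k+}+x_{k-}
\]
are consistent, and that $f_0=-2n\sum x_{i-}$ and $f_4=2(1-n)\sum x_{i-}$. Hence these $f_k$ solve \eqref{sys}. For $g=2$ we can take $y=e_jY$. For $g=2/w$ we can take $y=w^{-1}e_jY(0)^{-1}Y$.

For $j\in\{2,4\}$ we have $\partial_t\cS_j=E[\varphi,\cS]E^{-1}$. In terms of Fourier coefficients, $[\varphi,\cS]u=2\ic(u_0w^{-1}-u_{-1})$. By cyclicity of the trace,
\[
\partial_t\ln\tau_L=\tr(\mathcal A^{-1}n\,\partial_t\mathcal U)=-\sum_{j=2,4}\tr\big(g\mapsto[\varphi,\cS]E^{-1}f_{j-1}\big),
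\]
where the last trace is over the span of $2$ and $2/w$. If $Y=I+Y_1/w+\cdots$ at infinity, its two diagonal entries are $\ic[Y_1]_{jj}$ and $\ic[Y^{-1}Y']_{jj}(0)$. This is \eqref{dt}.

Write $\langle f\rangle=(E^{-1}f)_0$. Passing from $L$ to $L+1$ subtracts $2E\langle\cdot\rangle$ from $\cS_2$ and from $\cS_4$. So $\mathcal U$ changes by $-\mathbf u(I+\mathbf k)^{-1}\mathbf v$, where
\[
\mathbf u=(2\cS_4\cS_3E,\ 2E),\quad \mathbf vf=\begin{pmatrix}\langle\cS_1f\rangle\\ \langle\cS_3\cS_2\cS_1f\rangle\end{pmatrix},\quad \mathbf k=\begin{pmatrix}0&0\\2\langle\cS_3E\rangle&0\end{pmatrix}.
\]
Thus $\tau_{L+1}/\tau_L=\det(I+\mathbf k-\mathbf v\mathcal A^{-1}n\mathbf u)$. For $k,j\in\{2,4\}$, the $(k,j)$ entry of $\mathbf k-\mathbf v\mathcal A^{-1}n\mathbf u$ is $\langle f_{k-1}\rangle$ for the system \eqref{sys} with $g=2$. It equals $Y_{jk}(0)-\delta_{jk}$.
\end{proof}

\section{Deformations of RHP~\ref{rhp:Y}}

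From now on $L$ and $\beta$ are fixed, and $t$ is a large number in the half-strip $\re t>0$, $|\im t|\le\beta+1$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For a $2\times2$ matrix $X$, put $X^{\bs}=\diag(X,X^{-1})$. Let $S^1_\pm$ be the open upper and lower half-circles, and let $\chi(w)$ be $1$ for $|w|>1$ and $-1$ for $|w|<1$.

Multiplying out, one checks that $G=G_lN^{\bs}G_u=G_uN^{-\bs}G_l$, where
\[
G_l=\begin{pmatrix}I&0\\(I-N^{-1})E&I\end{pmatrix},\qquad G_u=\begin{pmatrix}I&(I+N^{-1})E^{-1}\\0&I\end{pmatrix}.
\]
Since $\re\varphi=-\im\varepsilon$, the function $E$ is exponentially small outside $S^1_+$ and inside $S^1_-$, while $E^{-1}$ is exponentially small on the other two sides. We open lenses around $S^1_\pm$, symmetric under $w\mapsto-w$ and so thin that $m$ is analytic on their closures. Set
\begin{equation}\label{lens}
\hat Y=Y\begin{cases}G_l,&\text{in the outer lens of }S^1_+,\\ G_u^{-1},&\text{in the inner lens of }S^1_+,\\ G_u,&\text{in the outer lens of }S^1_-,\\ G_l^{-1},&\text{in the inner lens of }S^1_-,\\ I,&\text{elsewhere}.\end{cases}
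\end{equation}
Then $\hat Y_+=\hat Y_-N^{\pm\bs}$ on $S^1_\pm$. On the lens boundaries the jumps are $G_l$ or $G_u$, and they are exponentially close to $I$ away from $\pm1$.

We record a symmetry. One has
\begin{equation}\label{Nsym}
N^{-1}=\sigma_3N\sigma_3,\qquad N(1/w)=N(w),\qquad N(-w)=-\sigma_1N(w)\sigma_1 .
\end{equation}
Let $\tilde E(w)=1/E(-w)=(-w)^{-L}e^{t\varphi(w)}$ and $\Sigma=\left(\begin{smallmatrix}0&\sigma_1\\\sigma_1&0\end{smallmatrix}\right)$. By \eqref{Nsym}, if a matrix $X$ has the jumps of $\hat Y$ with $\tilde E$ in place of $E$, then $\chi(w)X(-w)\Sigma$ has the jumps of $\hat Y$.

Finally, we take a logarithm of $N$. Near $S^1$, define the analytic functions
\[
\nu(w)=\frac{\arccos m(w)}\pi,\quad J=e^{\beta\varepsilon\sigma_3/4}\sigma_2e^{-\beta\varepsilon\sigma_3/4},\quad \bmu=\nu(w)J,\quad \mathsf p=\frac{I+J}2 .
\]
Then $J^2=I$, $\sigma_3J=-J\sigma_3$, and $\tan(\pi\nu(w)/2)=e^{-\beta\varepsilon/2}$. Consequently $N=e^{\ic\pi\bmu}$. The letter $\nu$ without an argument stands for $\nu(1)$, so that
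\begin{equation}\label{nu}
\nu=\tfrac12-\kappa\in(0,\tfrac12],\qquad \tan(\pi\nu/2)=e^{-\beta}.
\end{equation}

\section{Global Parametrix}

Near $w=1$, let $\xi=(w-1)/\sqrt w$, so that $\xi^2=\varepsilon-2$. This map sends $S^1$ to the imaginary axis and its exterior to the right half-plane. Using the principal branch, put
\[
\Phi_1(w)=(\xi^2)^{-\bmu/2}\ \text{ near }1,\qquad \Phi_{-1}(w)=\chi(w)\Phi_1(-w)\sigma_1\sigma_3\ \text{ near }-1 .
\]
Both matrices have determinant $1$ and satisfy the jump relation of the next problem.

\begin{RHP}\label{rhp:delta}
Find a $2\times2$ matrix function $\delta(w)$ with $\det\delta=1$ such that
\begin{enumerate}
\item $\delta$ is analytic in $\C\setminus S^1$, with continuous traces satisfying $\delta_+=\delta_-N^{\pm1}$ on $S^1_\pm$;
\item $\delta\Phi_{\pm1}^{-1}$ is analytic at $\pm1$;
\item $w^{\sigma_3}\delta(w)$ is analytic at infinity.
\end{enumerate}
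\end{RHP}

\begin{lemma}\label{l:van}
A bounded row vector $y$ satisfying RHP~\ref{rhp:delta}(1) is zero.
\end{lemma}

\begin{proof}
Let $p=y_1+y_2$ and $q=y_1-y_2$. On $S^1_+$ we have $p_+=2mp_-+q_-$ and $q_+=-p_-$. On $S_-^1$ the same holds with $p$ and $q$ interchanged. Set $(f,g)=(p,q)$ for $|w|>1$ and $(f,g)=(-q,-p)$ for $|w|<1$. Then $f$ is analytic across $S^1_+$, $g$ is analytic across $S^1_-$, and
\[
f_++f_-=-2mg\ \text{ on }S^1_-,\qquad g_++g_-=-2mf\ \text{ on }S^1_+ .
\]
The function $f$ is bounded and analytic on the sphere slit along $S^1_-$. By reflection in $S^1$, harmonic measure from a point of $S^1_+$ charges the two sides of the slit equally. So $f$ on $S^1_+$ is an average of the values of $-mg$ on $S^1_-$, and
\[
\sup_{S^1_+}|f|\le\tanh\beta\,\sup_{S^1_-}|g| .
\]
The same holds with $(f,S^1_+)$ and $(g,S^1_-)$ interchanged. As $\tanh\beta<1$, both functions vanish.
\end{proof}

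\begin{lemma}\label{l:delta}
RHP~\ref{rhp:delta} has a solution with the following properties, where $H=\delta\Phi_1^{-1}$.
\begin{enumerate}
\item[(a)] The number $\varrho:=[H\mathsf p\sigma_3H^{-1}]_{12}(1)$ is not zero.
\item[(b)] $\chi(w)\delta(-w)\sigma_1\sigma_3=\lambda\sigma_3\delta(w)$ for a constant $\lambda$ with $\lambda^2=-1$.
\item[(c)] If $\beta=0$, then $\delta J=\sigma_3\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rows that locally satisfy conditions (1) and (2) are the sections of a holomorphic rank-two vector bundle on $\overline\C$. All its local frames can be taken with determinant $1$, so it has degree zero. By the Birkhoff-Grothendieck theorem \cite{Gr}, such a bundle is $\O(k)\oplus\O(-k)$ for some $k\ge0$. That is, there is a matrix $\delta$ with $\det\delta=1$ that satisfies (1) and (2) and for which $w^{k\sigma_3}\delta$ is analytic at infinity. Let $y$ be its first row.

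Sections are $\O(|w\mp1|^{-\nu})$ at $\pm1$. If $k\ge2$, then $(w^2-1)y$ is bounded, contrary to Lemma~\ref{l:van}.

Suppose that $k=0$. Then the bundle is trivial, so a global section $u$ is determined by the value of $u\Phi_1^{-1}$ at $1$. It is also determined by the value of $u\Phi_{-1}^{-1}$ at $-1$. By \eqref{Nsym}, $u(1/w)$ is again a global section. Since $\Phi_{\pm1}(1/w)=\pm\Phi_{\pm1}(w)$, we get both $u(1/w)=u(w)$ and $u(1/w)=-u(w)$ for every $u$. This is absurd, so $k=1$.

Let $h$ be the first row of $H$. Near $1$,
\[
y=(\xi^2)^{-\nu(w)/2}\,h\mathsf p+(\xi^2)^{\nu(w)/2}\,h(I-\mathsf p).
\]
If $h\mathsf p$ vanished at $1$, then $(w+1)y$ would be bounded everywhere, again contrary to Lemma~\ref{l:van}. So $h\mathsf p(1)\neq0$. The kernel and the range of $\mathsf p\sigma_3=\sigma_3(I-\mathsf p)$ both equal the range of $\mathsf p$. The second column of $H^{-1}$ is annihilated by $h$, so at $w=1$ it is not in this range. This proves (a).

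The map $\mathcal Ru=\chi(w)u(-w)\sigma_1\sigma_3$ preserves sections, and $\mathcal R^2=-1$. The sections over $\C$ that are $\O(1/w)$ are the multiples of $y$, so $\mathcal Ry=\lambda y$ with $\lambda^2=-1$. The sections that are $\O(w)$ form a four-dimensional invariant space, which contains the invariant subspace spanned by $y,wy,w^2y$. As the second row of $\delta$ we choose an eigenvector of $\mathcal R$ outside this subspace, normalized by $\det\delta=1$. Taking determinants shows that its eigenvalue is $1/\lambda=-\lambda$. This gives (b).

If $\beta=0$, then $J=\sigma_2$ is constant, and $u\mapsto uJ$ preserves sections and commutes with $\mathcal R$. Both rows can then be taken to be eigenvectors of this map as well. The first eigenvalue is $1$ because $h\mathsf p(1)\ne0$. The second is $-1$ because the rows are independent.
\end{proof}

The global parametrix is $P^{(gl)}=\diag(\delta,\delta\sigma_3)$. By \eqref{Nsym}, it has the jumps $N^{\pm\bs}$ on $S^1_\pm$. It commutes with $Q$, and $w^\Lambda P^{(gl)}$ is analytic and invertible at infinity, where $\Lambda=\diag(\sigma_3,\sigma_3)$. Near $w=1$,
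\begin{equation}\label{Pgl1}
P^{(gl)}=\bH\,\Phi_1^{\bs},\qquad \bH=\diag(H,H\sigma_3),
\end{equation}
with $\bH$ analytic and invertible. Property (b) becomes
\begin{equation}\label{Theta}
P^{(gl)}(w)=\chi(w)\,\Theta P^{(gl)}(-w)\Sigma,\qquad \Theta=\lambda\begin{pmatrix}0&\sigma_3\\-\sigma_3&0\end{pmatrix}=\Theta^{-1}.
\end{equation}

\section{Local Parametrices}

\subsection{Parabolic Cylinder Model Riemann-Hilbert Problem}

The following model is a form of the classical one used in \cite{DZ,HMNY}. Let $\mu$ be a number with $|\re\mu|<1$, and put $h_\mu=e^{\ic\pi\mu}$ and
\begin{equation}\label{ab}
a(\mu)=-e^{\ic\pi/4}\frac{\Gamma(1-\frac\mu2)}{\Gamma(\frac{1+\mu}2)},\qquad b(\mu)=e^{\ic\pi/4}\frac{\Gamma(\frac{1+\mu}2)}{\Gamma(-\frac\mu2)} .
\end{equation}
By the functional equation and the reflection formula for $\Gamma$,
\begin{equation}\label{ab2}
a(\mu)b(\mu)=\ic\mu/2,\qquad b(-\mu)=-\tan(\pi\mu/2)\,a(\mu).
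\end{equation}

\begin{RHP}\label{rhp:Z}
Find a $2\times2$ matrix function $Z(z;\mu)$ such that
\begin{enumerate}
\item $Z$ is analytic off the imaginary axis and the rays $\arg z=\pm\frac\pi4,\pm\frac{3\pi}4$, and is bounded near $0$;
\item $Z$ has the jumps of $\hat Y$, with $N$ and $E$ replaced by the scalars $h_\mu$ and $e^{\ic z^2}$; here the rays are the lens boundaries and the right half-plane is the exterior;
\item as $z\to\infty$,
\[
Z=\left[I+\frac1z\begin{pmatrix}0&a(\mu)\\b(\mu)&0\end{pmatrix}+\frac{\ic\mu}{4z^2}\begin{pmatrix}1+\mu&0\\0&1-\mu\end{pmatrix}+\O\big(z^{-3}\big)\right](z^2)^{-\mu\sigma_3/2}.
\]
\end{enumerate}
\end{RHP}

To solve it, let $\alpha=1+\ic$ and define the entire matrix
\[
\Psi(z)=(\psi_1,\psi_2)=\begin{pmatrix}\alpha^\mu D_{-\mu}(\alpha z)&a(\mu)\bar\alpha^{1-\mu}D_{\mu-1}(\bar\alpha z)\\ b(\mu)\alpha^{1+\mu}D_{-\mu-1}(\alpha z)&\bar\alpha^{-\mu}D_\mu(\bar\alpha z)\end{pmatrix}.
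\]
We use two facts about the parabolic cylinder functions $D_p$, see \cite[9.246 and 9.248]{GR}:
\begin{gather}
D_p(u)=e^{\pm\ic\pi p}D_p(-u)+\frac{\sqrt{2\pi}}{\Gamma(-p)}e^{\pm\ic\pi(p+1)/2}D_{-p-1}(\mp\ic u),\label{conn}\\
D_p(u)=u^pe^{-u^2/4}\Big(1-\frac{p(p-1)}{2u^2}+\O(u^{-4})\Big),\quad |\arg u|\le\tfrac{2\pi}3 .\label{asy}
\end{gather}
Applying \eqref{conn} to each entry, together with the duplication and reflection formulas for $\Gamma$, gives
\[
\sigma_3\Psi(-z)\sigma_3=\Psi(z)\begin{pmatrix}h_\mu&h_\mu+1\\h_\mu-1&h_\mu\end{pmatrix}.
\]
So the matrix equal to $\Psi(z)e^{\ic z^2\sigma_3/2}$ for $\re z>0$ and to $\sigma_3\Psi(-z)\sigma_3e^{\ic z^2\sigma_3/2}$ for $\re z<0$ has the jump $G$, with $h_\mu$ and $e^{\ic z^2}$ in place of $N$ and $E$. Let $Z$ be its transform under \eqref{lens}. Then $Z(-z)=\sigma_3Z(z)\sigma_3$, and
\[
Ze^{-\ic z^2\sigma_3/2}=\begin{cases}\big(h_\mu^{-1}\sigma_3\psi_1(-z),\ \psi_2(z)\big),&\frac\pi4<\arg z<\frac\pi2,\\ \big(\psi_1(z),\ \psi_2(z)\big),&|\arg z|<\frac\pi4,\\ \big(\psi_1(z),\ -h_\mu^{-1}\sigma_3\psi_2(-z)\big),&-\frac\pi2<\arg z<-\frac\pi4 .\end{cases}
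\]
Every $D_p$ here is evaluated at a point with $|\arg u|\le\pi/2$. Hence \eqref{asy} gives (3), locally uniformly in $\mu$. The expansion remains valid for the continuation of each piece to a slightly larger sector.

\subsection{Local Parametrices at $w=\pm1$}

In the disks $|w\mp1|\le r$, with $r$ small, we choose the lens boundaries so that $\xi(\pm w)$ maps them into the four rays. Near $1$ we have $E=c\,e^{\ic t\xi^2}$, where $c=w^Le^{2\ic t}$. All blocks of the jump matrices are functions of $\bmu(w)$, so they commute. As in \cite{KKMST}, we let the model parameter depend on $w$. Let $Z(z;\bmu)$ be the block matrix with blocks $Z_{ij}(z;\nu(w))\mathsf p+Z_{ij}(z;-\nu(w))(I-\mathsf p)$, and put
\[
P^{(1)}=\bH\,\big(t^{\bmu/2}\big)^{\bs}c^{Q}Z\big(\sqrt t\,\xi;\bmu\big)c^{-Q}.
\]
For non-real $t$, the piece of $Z$ is selected by the sector containing $\xi$. Then $P^{(1)}$ is analytic in $t$ and has exactly the jumps of $\hat Y$.

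Let $\tilde P^{(1)}$ be given by the same formula with $\tilde c=(-w)^{-L}e^{2\ic t}$ in place of $c$. By the symmetry following \eqref{Nsym}, the matrix
\[
P^{(-1)}(w)=\chi(w)\Theta\tilde P^{(1)}(-w)\Sigma
\]
has the jumps of $\hat Y$ near $-1$.

\subsection{Comparison with the Global Parametrix}

Let $\Gamma_{\pm1}$ be the circles $|w\mp1|=r$, oriented counterclockwise, and let $\Gamma$ be their union. Put $V=P^{(\pm1)}(P^{(gl)})^{-1}$ on $\Gamma_{\pm1}$. By \eqref{Pgl1} and RHP~\ref{rhp:Z}(3), $V$ is approximated on $\Gamma_1$ by
\begin{equation}\label{V0}
V^0=\bH W\bH^{-1},\qquad W=I+W_1/\xi+W_2/\xi^2,
\end{equation}
where $W_1$ and $W_2$ are analytic in the disk and are given by
\[
W_1=\frac1{\sqrt t}\begin{pmatrix}0&c^{-1}t^{\bmu}a(\bmu)\\c\,t^{-\bmu}b(\bmu)&0\end{pmatrix},\qquad W_2=\frac{\ic}{4t}\begin{pmatrix}\bmu+\bmu^2&0\\0&\bmu-\bmu^2\end{pmatrix}.
\]
By \eqref{Theta}, on $\Gamma_{-1}$ it is approximated by $V^0(w)=\Theta\tilde V^0(-w)\Theta$, where the tilde again means that $c$ is replaced by $\tilde c$. It follows from \eqref{ab2} that
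\begin{equation}\label{W2}
W_1^2=\O(t^{-1}),\qquad W_1^2-2W_2=\frac{\ic\nu(w)^2}{2t}\diag(-I,I).
\end{equation}

If $\beta>0$, fix $\eta$ as in Theorem~\ref{thm}. Take $r$ so small that $0<\re\nu(w)\le\nu+(\kappa-\eta)/2$ for $|w-1|\le2r$, and put $\epsilon=|t|^{-(\kappa+\eta)/2}$. Then
\begin{equation}\label{est}
W_1=\O(\epsilon),\qquad V^0=I+\O(\epsilon),\qquad V=V^0+\O(\epsilon/t),
\end{equation}
and the first two bounds hold in a fixed neighborhood of the circles.

If $\beta=0$, then $W_1$ is not small. However, Lemma~\ref{l:delta}(c) gives $t^{-\Lambda/4}\bH=\bH(t^{-\bmu/2})^{\bs}$, and $\Lambda$ commutes with $\Theta$ and $Q$. So the conjugation $X\mapsto t^{-\Lambda/4}Xt^{\Lambda/4}$ of $V$ and $V^0$ simply deletes the factors $t^{\pm\bmu}$ from $W_1$. After it, \eqref{W2} and \eqref{est} hold with $\epsilon=|t|^{-1/2}$. When $\beta=0$, estimates in terms of $\epsilon$ always refer to the conjugated matrices.

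\section{Small Norm Problem}

Let $P$ be $P^{(\pm1)}$ in the two disks and $P^{(gl)}$ elsewhere. We look for a matrix $RP$ that has the jumps of $\hat Y$.

\begin{RHP}\label{rhp:R}
Find a $4\times4$ matrix function $R(w)$ such that
\begin{enumerate}
\item $R$ is analytic off $\Gamma$ and off the parts of the lens boundaries outside the disks;
\item $R_{ext}=R_{int}V$ on $\Gamma$, and on those lens boundaries the jump of $R$ is that of $\hat Y$ conjugated by $P^{(gl)}$;
\item $R=I+R_1/w+R_2/w^2+\cdots$ at infinity.
\end{enumerate}
\end{RHP}

\subsection{Integral Representation}

The contour is fixed and the jumps are uniformly $I+\O(\epsilon)$. By the small norm theorem \cite[Theorem~8.1]{FIKN}, for large $t$ there is a unique solution, given by a convergent Neumann series. In particular, it is analytic in $t$. Let $R^0$ solve the problem whose only jump is $V^0$ on $\Gamma$. By \eqref{est}, uniformly near $0$ and near $\infty$,
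\begin{equation}\label{R0}
R=R^0+\O(\epsilon/t),\qquad R(w)=I+\frac1{2\pi\ic}\oint_\Gamma\frac{V^0(s)-I}{w-s}\,ds+\O(\epsilon^2).
\end{equation}

We shall also split $\C^4$ into the eigenspaces of $\Lambda$. In this splitting we use square brackets,
\[
X=\begin{bmatrix}X^{++}&X^{+-}\\X^{-+}&X^{--}\end{bmatrix}.
\]
Thus the $(i,j)$ entry of $X^{+-}$ is the $(1,2)$ entry of the $(i,j)$ block of $X$.

Up to $\O(t^{-1/2-\nu})$, the residue of $\bH W_1\bH^{-1}/\xi$ at $1$ is
\[
t^{-\kappa}\begin{pmatrix}0&e^{-2\ic t}a(\nu)\,\mathsf b\\ e^{2\ic t}b(-\nu)\,\mathsf b&0\end{pmatrix},\qquad \mathsf b=(H\mathsf p\sigma_3H^{-1})(1).
\]
Here we used $\sigma_3\bmu=-\bmu\sigma_3$. The residue at $-1$ is obtained by multiplying by $(-1)^L$, interchanging the two blocks, and conjugating each of them by $\sigma_3$. By \eqref{nu} and \eqref{ab2}, $b(-\nu)=-e^{-\beta}a(\nu)$. Therefore \eqref{R0} gives, near $0$ and near $\infty$,
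\begin{equation}\label{RB}
t^{\kappa\Lambda/2}R(w)\,t^{-\kappa\Lambda/2}=\begin{bmatrix}I&B(w)\\0&I\end{bmatrix}+\O(t^{-\eta}),
\end{equation}
where
\[
B(w)=\frac{a(\nu)\varrho}{w-1}\begin{pmatrix}0&e^{-2\ic t}\\-e^{2\ic t-\beta}&0\end{pmatrix}+(-1)^L\frac{a(\nu)\varrho}{w+1}\begin{pmatrix}0&e^{2\ic t-\beta}\\-e^{-2\ic t}&0\end{pmatrix}.
\]
Indeed, for $\beta>0$ the errors in the $+-$ block are $\O(t^\kappa\epsilon^2+t^{-2\nu})=\O(t^{-\eta})$, and the other errors are $\O(\epsilon)$. For $\beta=0$, undoing the conjugation multiplies the $+-$ block by $t^{1/2}$ and the $-+$ block by $t^{-1/2}$. This gives \eqref{RB} for the unconjugated $R$, with $\kappa=0$ and $\eta=1/2$.

Let $M=R_1^{+-}$ and $f_L(t)=e^{-2\ic t}+(-1)^Le^{2\ic t-\beta}$. By \eqref{RB},
\begin{equation}\label{M}
t^\kappa M=B_L+\O(t^{-\eta}),\qquad B_L:=a(\nu)\varrho f_L(t)\begin{pmatrix}0&1\\-(-1)^L&0\end{pmatrix}.
\end{equation}
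Note that $a(\nu)\varrho\ne0$ by \eqref{ab} and Lemma~\ref{l:delta}(a).

\subsection{Return to RHP~\ref{rhp:Y}}

Define
\[
T(t)=-(\res_0+\res_\infty)\,\varphi\tr\big(R^{-1}R'Q\big).
\]
This function is analytic for large $t$ in the half-strip, and is unchanged by the conjugation used when $\beta=0$.

\begin{lemma}\label{l:schl}
Wherever $\tau_L\det M\neq0$, we have $\partial_t\ln\tau_L=\partial_t\ln\det M+T$.
\end{lemma}

\begin{proof}
Let $\tilde Y$ be obtained from $RP$ by undoing \eqref{lens}. It has the jump $G$ on $S^1$ and no other jump. It is bounded near $S^1$, it equals $RP^{(gl)}$ near $0$ and $\infty$, and its determinant is a nonzero constant. Put
\[
\Pi(w)=\begin{bmatrix}wI&-M\\M^{-1}&0\end{bmatrix}.
\]
Then $\det\Pi=1$, and $\Pi Rw^{-\Lambda}$ is analytic at infinity, with value
\begin{equation}\label{Kinf}
\begin{bmatrix}I&R_2^{+-}-MR_1^{--}\\0&I\end{bmatrix}.
\end{equation}
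Hence $\Pi\tilde Y$ solves RHP~\ref{rhp:Y} up to a left factor independent of $w$, which does not affect \eqref{dt}.

The blocks of $P^{(gl)}$ have constant determinants, so $\tr((P^{(gl)})^{-1}(P^{(gl)})'Q)=0$. Thus \eqref{dt} gives
\[
\partial_t\ln\tau_L=T-(\res_0+\res_\infty)\,\varphi\tr\big(\Pi^{-1}\Pi'RQR^{-1}\big),\qquad \Pi^{-1}\Pi'=\begin{bmatrix}0&0\\-M^{-1}&0\end{bmatrix}.
\]
The jump of $\tilde YE^Q$ on $S^1$ does not depend on $t$. So $\partial_t(\tilde YE^Q)(\tilde YE^Q)^{-1}$ is analytic in $\C\setminus\{0\}$, and its residues at $0$ and $\infty$ add up to zero. Near these points it equals $\partial_tR\,R^{-1}+\varphi RQR^{-1}$. Consequently,
\[
\partial_t\ln\tau_L-T=(\res_0+\res_\infty)\tr\big(\Pi^{-1}\Pi'\,\partial_tR\,R^{-1}\big)=\tr\big(M^{-1}\partial_tM\big).\qedhere
\]
\end{proof}

\subsection{Asymptotic Analysis of $T$}

In this subsection $R$ stands for $R^0$, and an unmarked $R$ on $\Gamma$ is the exterior trace. By \eqref{R0} and the residue theorem,
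\[
T=\frac1{2\pi\ic}\oint_\Gamma\varphi\tr\big(R^{-1}R'Q\big)dw+\O(\epsilon/t).
\]
On $\Gamma_{\pm1}$ we split $\varphi$ into the constant $\varphi(\pm1)=\pm2\ic$ and the remainder $\pm\ic\xi(\pm w)^2$. The integral of $\tr(R^{-1}R'Q)$ over all of $\Gamma$ vanishes. Hence
\begin{equation}\label{split}
T=4\ic q+I_1+I_{-1}+\O(\epsilon/t),\qquad q=\frac1{2\pi\ic}\oint_{\Gamma_1}\tr\big(R^{-1}R'Q\big)dw,
\end{equation}
where $I_{\pm1}$ are the contributions of the remainders. As in \cite{HMNY}, the power of $t$ comes from the second order term of the local expansion.

\begin{lemma}\label{l:log}
$I_{\pm1}=-\nu^2/t+\O(\epsilon/t)$.
\end{lemma}

\begin{proof}
On $\Gamma_1$ we have $R\bH=R_{int}\bH W$. The matrix $X=(R_{int}\bH)^{-1}(R_{int}\bH)'$ is analytic in the disk and bounded uniformly in $t$. Since $\bH$ commutes with $Q$ and its blocks have constant determinants,
\[
\tr(R^{-1}R'Q)=\tr(XWQW^{-1})+\tr(W^{-1}W'Q).
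\]
By \eqref{W2} and \eqref{est}, $W^{-1}=I-W_1/\xi+(W_1^2-W_2)/\xi^2+\O(\epsilon/t)$. It follows that, up to $\O(\epsilon/t)$, the matrices
\[
\xi^2WQW^{-1}\qquad\text{and}\qquad \xi^2W^{-1}W'-(W_1^2-2W_2)\,\xi'/\xi
\]
are analytic in the disk. So, by \eqref{W2},
\[
I_1=\ic\tr\big((W_1^2-2W_2)Q\big)\big|_{w=1}+\O(\epsilon/t)=-\nu^2/t+\O(\epsilon/t).
\]
At $-1$, substitute $w\mapsto-w$ and conjugate by $\Theta$. The remainder of $\varphi$ changes sign, and $Q$ turns into $I-Q$. By \eqref{W2}, the two changes cancel.
\end{proof}

The quantity $q$ may be much larger than $1/t$, but its integral is small.

\begin{lemma}\label{l:osc}
$4\ic q=\frac d{dt}\Omega_*(t)+\O(\epsilon^2/t)$ for an analytic function $\Omega_*(t)=\O(\epsilon^2)$.
\end{lemma}

\begin{proof}
Let $\hat Q$ be $Q$ on $\Gamma_1$ and $0$ on $\Gamma_{-1}$. Let $V_*$ be $V^0$ with $e^{2\ic t}$ replaced by $1$ in $c$ and $\tilde c$. Consider the jumps
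\[
\mathcal V=I+s\big(e^{\ic\theta\hat Q}V_*e^{-\ic\theta\hat Q}-I\big),\qquad 0\le s\le1,\quad|\im\theta|\le4\beta+4 .
\]
They are $I+\O(\epsilon)$ near $\Gamma$ and analytic in $t$, for large $t$ in the whole sector $|\arg t|\le\pi/4$. Let $R$ now be the solution with jump $\mathcal V$, and define $q(s,\theta,t)$ by \eqref{split}. At $s=1$ and $\theta=4t$ we have $\mathcal V=e^{2\ic tQ}V^0e^{-2\ic tQ}$. So the original $q$ equals $q(1,4t,t)$, while $q(0,\theta,t)=0$. Put
\[
\Xi=\mathcal V^{-1}\partial_s\mathcal V,\qquad \omega=\frac1{2\pi\ic}\oint_\Gamma\tr\big(R^{-1}R'\,\Xi\big)dw=\O(\epsilon^2).
\]
We claim that $\partial_\theta\omega=-\ic\partial_sq$.

Let $X_s=\partial_sR\,R^{-1}$ and $X_\theta=\partial_\theta R\,R^{-1}$, taken outside the disks. Both are analytic there and vanish at infinity. Differentiating the jump relation shows that
\[
X_s-R\,\Xi R^{-1}\qquad\text{and}\qquad \mathcal X:=X_\theta+\ic R\hat QR^{-1}
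\]
extend analytically into the disks. Now use $\partial_\theta(R^{-1}R')=R^{-1}X_\theta'R$, the same identity for $s$, and $\partial_\theta\Xi=\ic[\hat Q,\Xi]$. We get
\begin{align*}
2\pi\ic\,\partial_\theta\omega&=\oint_\Gamma\tr\big(\mathcal X'R\,\Xi R^{-1}\big)dw=\oint_\Gamma\tr\big(\mathcal X'X_s\big)dw=-\oint_\Gamma\tr\big(\mathcal XX_s'\big)dw\\
&=-\ic\oint_{\Gamma_1}\tr\big(RQR^{-1}X_s'\big)dw=-\ic\cdot2\pi\ic\,\partial_sq ,
\end{align*}
because $\oint_\Gamma\tr(X_\theta X_s')dw=0$. This proves the claim.

Thus $q(1,\theta,t)=\ic\partial_\theta\Omega$, where $\Omega(\theta,t)=\int_0^1\omega\,ds=\O(\epsilon^2)$. Cauchy's estimate in the sector gives $\partial_t\Omega=\O(\epsilon^2/t)$ at fixed $\theta$. The lemma follows with $\Omega_*(t)=-\Omega(4t,t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

By \eqref{split} and Lemmas~\ref{l:log} and~\ref{l:osc}, a primitive of $T$ in the half-strip is $-2\nu^2\ln t+\O(\epsilon)$. Neither $\tau_L$ nor $\det M$ vanishes identically, by Lemma~\ref{l:det} and \eqref{M}. Hence Lemma~\ref{l:schl} gives a constant $C_L\neq0$ such that
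\[
\tau_L(t)=C_L\,t^{-2\nu^2}\big(1+\O(\epsilon)\big)\det M .
\]
By analyticity, this holds at the zeros of $\tau_L$ as well. Since $2\nu^2+2\kappa=\frac12+2\kappa^2$, we obtain from \eqref{M} that
\begin{equation}\label{tauas}
\tau_L(t)=C_L\,t^{-\frac12-2\kappa^2}\big(\det B_L+\O(t^{-\eta})\big),\qquad \det B_L=(-1)^La(\nu)^2\varrho^2f_L(t)^2 ,
\end{equation}
uniformly in the half-strip.

Take $L=2\ell$, so that $f_L(t)=2e^{-\beta/2}\cos(2t+\ic\beta/2)$. Remove from the half-strip the disks of radius $1/4$ around the zeros of $f_L$, which lie on the line $\im t=-\beta/4$. The remaining set is connected, and $f_L$ is bounded away from zero on it. On this set we can take a square root in \eqref{tauas}, and by Lemma~\ref{l:det} we get
\[
t^{\frac14+\kappa^2}F_\ell(t)=A_\ell\cos(2t+\ic\beta/2)+\O(t^{-\eta}),\qquad A_\ell^2=4e^{-\beta}a(\nu)^2\varrho^2C_{2\ell}\neq0 .
\]
The same $A_\ell$ serves for all large $t$, by continuity. The maximum principle extends the estimate to the removed disks.

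It remains to show that $C_{L+1}=C_L$. Let $t\to\infty$ along $\frac\pi8+\pi\Z$, where $f_L$ and $f_{L+1}$ are nonzero constants. By Lemma~\ref{l:id}, we need the determinant of the lower right block of $Y(0)$. The factors coming from $P^{(gl)}$ at $0$ and $\infty$ are block diagonal and do not affect it, because $\det\delta=1$. The diagonal conjugation in \eqref{RB} does not affect it either. We have
\[
B(w)=B_L/w+B_{L+1}/w^2+\cdots\quad\text{at infinity},\qquad B(0)=-B_{L+1}.
\]
So, by \eqref{RB} and \eqref{Kinf}, we may replace $Y(0)$, up to $o(1)$, by
\[
\begin{bmatrix}I&-B_{L+1}\\0&I\end{bmatrix}\begin{bmatrix}0&-B_L\\B_L^{-1}&0\end{bmatrix}\begin{bmatrix}I&-B_{L+1}\\0&I\end{bmatrix}=\begin{bmatrix}-B_{L+1}B_L^{-1}&*\\B_L^{-1}&-B_L^{-1}B_{L+1}\end{bmatrix}.
\]
The required determinant is formed from the $(2,2)$ entries of these four blocks. Since $B_L$ and $B_{L+1}$ are off-diagonal, it equals
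\[
[B_{L+1}B_L^{-1}]_{22}\,[B_L^{-1}B_{L+1}]_{22}=\det B_{L+1}/\det B_L .
\]
Comparison with \eqref{tauas} gives $C_{L+1}=C_L$. Hence $A_\ell^2$ does not depend on $\ell$. \qed

\begin{thebibliography}{KKMST09}

\bibitem[BZ20]{BZ} J.-H. Bao and C.-Y. Zhang. Out-of-time-order correlators in the one-dimensional XY model. \emph{Commun. Theor. Phys.} 72 (2020), 085103.

\bibitem[Ber10]{Be} M. Bertola. The dependence on the monodromy data of the isomonodromic tau function. \emph{Comm. Math. Phys.} 294 (2010), 539--579.

\bibitem[BIP19]{BIP} T. Bothner, A. Its, and A. Prokhorov. On the analysis of incomplete spectra in random matrix theory through an extension of the Jimbo-Miwa-Ueno differential. \emph{Adv. Math.} 345 (2019), 483--551.

\bibitem[Cha21]{Ch} C. Charlier. Exponential moments and piecewise thinning for the Bessel point process. \emph{Int. Math. Res. Not.} (2021).

\bibitem[DIK11]{DIK} P. Deift, A. Its, and I. Krasovsky. Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher-Hartwig singularities. \emph{Ann. of Math.} 174 (2011), 1243--1299.

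\bibitem[DZ94]{DZ} P. Deift and X. Zhou. Long-time asymptotics for the autocorrelation function of the transverse Ising chain at the critical magnetic field. In \emph{Singular Limits of Dispersive Waves}, Plenum, 1994, 183--201.

\bibitem[FIKN06]{FIKN} A. Fokas, A. Its, A. Kapaev, and V. Novokshenov. \emph{Painlev\'e Transcendents: The Riemann-Hilbert Approach}. AMS, 2006.

\bibitem[GKM26]{GKM} F. G\"ohmann, K. K. Kozlowski, and M. D. Minin. Asymptotic analysis of a Fredholm determinant occurring in the description of the dynamical correlation functions of the Lieb-Liniger Bose gas. arXiv:2608.16727.

\bibitem[GR07]{GR} I. S. Gradshteyn and I. M. Ryzhik. \emph{Table of Integrals, Series, and Products}. 7th ed., Academic Press, 2007.

\bibitem[Gro57]{Gr} A. Grothendieck. Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann. \emph{Amer. J. Math.} 79 (1957), 121--138.

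\bibitem[HMNY26]{HMNY} N. Hout, K. Miyahara, D. Newland, and M. Yattselev. Long-time asymptotics of the autocorrelation function of the transverse Ising chain at the critical magnetic field Revisited. arXiv:2606.24830.

\bibitem[IIKS93]{IIKS} A. Its, A. Izergin, V. Korepin, and N. Slavnov. Temperature correlations of quantum spins. \emph{Phys. Rev. Lett.} 70 (1993), 1704.

\bibitem[JM81]{JM} M. Jimbo and T. Miwa. Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II. \emph{Physica D} 2 (1981), 407--448.

\bibitem[KKMST09]{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras. Riemann-Hilbert approach to a generalised sine kernel and applications. \emph{Comm. Math. Phys.} 291 (2009), 691--761.

\bibitem[LO69]{LO} A. I. Larkin and Yu. N. Ovchinnikov. Quasiclassical method in the theory of superconductivity. \emph{Sov. Phys. JETP} 28 (1969), 1200.

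\bibitem[LM18]{LM} C.-J. Lin and O. I. Motrunich. Out-of-time-ordered correlators in a quantum Ising chain. \emph{Phys. Rev. B} 97 (2018), 144304.

\bibitem[MSS16]{MSS} J. Maldacena, S. H. Shenker, and D. Stanford. A bound on chaos. \emph{J. High Energy Phys.} 08 (2016), 106.

\bibitem[MNS19]{MNS} H. Moriya, R. Nagao, and T. Sasamoto. Exact large deviation function of spin current for the one dimensional XX chain with domain wall initial condition. \emph{J. Stat. Mech.} (2019), 063105.

\end{thebibliography}

\end{document}
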